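\documentclass[12pt]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\h}{{\cal H}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\dirlim}{{\rm dirlim}\,}

\begin{document}

\title{Local and global freeness of the top homology of absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an $n$-dimensional metrizable ANR whose local homology groups
$H_n(T,T\setminus\{x\})$ are free. If $T$ is separable, a classical theorem of Specker
implies that $H_n(T,U)$ is free for every open $U\subset T$.
In his work on the dimension of CAT spaces Lytchak raised the question
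{\em whether this remains true without separability}.
We answer it in the negative. For every $n\geq 2$ we construct a complete
$n$-dimensional absolute retract $T$ of weight $\aleph_1$ with free local groups
and a Cantor set $C\subset T$ such that $H_n(T,T\setminus C)$ is not free.
The local groups at the points of $C$ are countable.

We also prove that $H_n(T,U)$ is free whenever the local groups at the points of
$T\setminus U$ are free of finite rank.
\\\\
{\bf Keywords:} Absolute Retract, Local Homology, Free Abelian Group
\bigskip
\\
{\bf Math. Subj. Class.:} 54C55 (55N10 54F45 20K20)
\end{abstract}

\begin{section}{Introduction}\label{intro}
All spaces in this paper are metrizable, but they need not be separable.
Homology is singular homology with integer coefficients, and {\em free} means free abelian.
Simplicial complexes carry the metric topology, and $\dim$ is the covering dimension.

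The $n$-th homology group of a pair of $n$-dimensional polyhedra is free, since it is
a group of simplicial cycles. For ANRs this is no longer so. Sklyarenko observed that
the one-point compactification of the infinite mapping telescope of degree $2$ maps
of the circle is a $2$-dimensional absolute retract whose second local homology
group at the added point is $\z[1/2]$, see \cite[Example 2.7]{MS}.

Freeness of the top homology is relevant to dimension theory because of the following
criterion.

\begin{theorem}[{\cite[Proposition 3.3]{Ly}}]\label{criterion}
Let $T$ be an ANR and $n\geq 1$. Assume that $H_q(T,U)=0$ for all $q>n$ and all open
$U\subset T$. Then $\dim T\leq n+1$. If, in addition, all the groups $H_n(T,U)$ are free,
then $\dim T\leq n$.
\end{theorem}

Lytchak used this criterion to prove Kleiner's conjecture \cite{Kl} that the covering
dimension of a space with curvature bounded above equals its geometric dimension.
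The main step of his proof is the freeness of the top groups $H_n(T,U)$ for such spaces.

Let us call $H_n(T,T\setminus\{x\})$ the {\em local group} of $T$ at $x$.
In the top dimension $H_n(T,U)$ embeds in the product of the local groups at the
points of $T\setminus U$. A product of free groups need not be free, so the freeness
of the local groups does not formally suffice. Lytchak overcomes this by
deriving from the curvature bound a discrete norm on $H_n(T,U)$ and applying
a theorem of Stepr\=ans \cite{St}. For separable spaces no geometry is needed:
the groups $H_n(T,U)$ are then countable, and Specker's theorem \cite{Sp} gives the following.

\begin{theorem}[{\cite[Remark 3.5]{Ly}}]\label{separable}
If all local groups of an $n$-dimensional separable ANR $T$ are free, then
$H_n(T,U)$ is free for every open $U\subset T$.
\end{theorem}

The general case was left open.

\begin{problem}[{\cite[Remark 3.5]{Ly}}]\label{problem}
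Is there an $n$-dimensional ANR $T$ such that all local groups
$H_n(T,T\setminus\{x\})$ are free but $H_n(T,U)$ is not free for some open $U\subset T$?
\end{problem}

We construct such spaces and show that the answer depends on
the rank of the local groups. Our main results are the next two theorems.
No additional set-theoretic axioms are used.

\begin{theorem}\label{example}
For every $n\geq 2$ there are a complete metric $n$-dimensional absolute retract $T$
of weight $\aleph_1$ and a Cantor set $C\subset T$ such that

(i) $H_n(T,T\setminus\{x\})$ is free for every $x\in T$ and is countable for every $x\in C$;

(ii) $H_n(T,T\setminus C)$ is not free.
\end{theorem}

\begin{theorem}\label{positive}
Let $T$ be a space with $H_{n+1}(T,W)=0$ for every open $W\subset T$,
for instance an $n$-dimensional ANR. Let $U\subset T$ be open and let
$H_n(T,T\setminus\{x\})$ be free for every $x\in T\setminus U$.
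Then $H_n(T,U)$ is free in each of the following cases:

(i) the groups $H_n(T,T\setminus\{x\})$, $x\in T\setminus U$, have finite rank;

(ii) $T\setminus U$ is scattered.
\end{theorem}

In (i) the ranks are not assumed to be bounded.
Theorem \ref{example} is obtained from a realization theorem for systems of free groups
indexed by the binary tree (Theorem \ref{realization}).
The spaces it produces are branched versions of Sklyarenko's telescope.
The group in Theorem \ref{example}(ii) is a variant of the ladder system groups
familiar from the work on the Whitehead problem \cite{Sh},\cite{EM}.
What we add is a way of distributing the ladders over the points of a Cantor set
so that each local group sees at most one of them.
The proof of Theorem \ref{positive}(i) uses a transfinite filtration, as do the proofs
by N\"obeling \cite{No} and Bergman \cite{Be} that bounded integer-valued functions
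form a free group.

Theorem \ref{example} is optimal in four respects.
By Theorem \ref{separable} the weight cannot be countable.
By Theorem \ref{positive} the local groups on $C$ cannot all have finite rank, and
$C$ cannot be replaced by a countable compactum.
Finally, there is no example with $n=1$, see the end of Section \ref{proof-positive}.

Section \ref{supports} collects the facts on supports of homology classes and on
ANRs that we need. The realization theorem is proved in Section \ref{trees}.
Sections \ref{proof-example} and \ref{proof-positive} contain the proofs of
Theorems \ref{example} and \ref{positive} respectively.
\end{section}

\begin{section}{Supports of homology classes}\label{supports}
We begin with some classical results. A simplicial complex is an ANR, and it has the same
homotopy type in the metric and in the weak topology \cite{Do},\cite{Hu}.
The inclusion of a closed ANR in an ANR is a cofibration. Hence a subcomplex whose inclusion is
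a homotopy equivalence is a strong deformation retract.

\begin{theorem}\label{dugundji}
{\rm ({\bf Dugundji} \cite{Du}, see also \cite[Chapter V]{Hu})}
A finite dimensional locally contractible space is an ANR. If it is also contractible,
it is an absolute retract.
\end{theorem}

\begin{theorem}\label{specker}
{\rm ({\bf Specker} \cite{Sp})}
A countable subgroup of a direct product of infinite cyclic groups is free.
\end{theorem}

An ANR $T$ with $\dim T\leq n$ satisfies
$$H_{n+1}(T,W)=0 \ \mbox{ for every open } W\subset T. \eqno(*)$$
Indeed, every class comes from a compact pair $(K,K')\subset (T,W)$.
Since $T$ and $W$ are ANRs and $\dim K\leq n$, the inclusion of this pair
is homotopic to a map that factors through a pair of nerves of dimension at most $n$.

Let $U\subset T$ be open and $g\in H_n(T,U)$. For $x\in T\setminus U$ we write $g_x$
for the image of $g$ in the local group at $x$, and we put
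$$\supp g=\{x\in T\setminus U : g_x\neq 0\}.$$
The next proposition is known, see \cite[Lemma 3.4]{Ly} and \cite[Lemma A-5]{Huang}.
We include the short proof.

\begin{proposition}\label{support}
Let $U\subset T$ be open, $A=T\setminus U$ and $g\in H_n(T,U)$.

(i) If $g_x=0$ then $g_y=0$ for all $y\in A$ close to $x$.

(ii) The set $\supp g$ is compact.

(iii) If $T$ satisfies $(*)$ and $\supp g=\emptyset$ then $g=0$.
\end{proposition}
{\bf Proof.} For a closed set $F\subset A$ denote by $g_F$ the image of $g$ in
$H_n(T,T\setminus F)$. Represent $g$ by a chain $z$, and let $K$ be its compact carrier.

If $g_x=0$ then $z$ differs by a boundary from a chain whose compact carrier misses $x$.
Hence $g_F=0$ for a closed neighborhood $F$ of $x$ in $A$. This gives (i).
Thus $\supp g$ is a closed subset of $K\cap A$, which gives (ii).

Assume that $\supp g=\emptyset$. Cover $K\cap A$ by the interiors in $A$ of finitely many
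closed sets $F_1,\dots,F_m\subset A$ with $g_{F_i}=0$, and let $F_0$ be the complement in $A$
of these interiors. Then $g_{F_0}=0$, since $F_0$ misses $K$.
For closed $F,F'\subset A$ the Mayer--Vietoris sequence and $(*)$ show that
$$H_n(T,T\setminus (F\cup F'))\lo H_n(T,T\setminus F)\oplus H_n(T,T\setminus F')$$
is injective. Since $A=F_0\cup\dots\cup F_m$, we get $g=g_A=0$. $\black$
\end{section}

\begin{section}{Trees of groups}\label{trees}
Let $S$ be the set of finite sequences of $0$'s and $1$'s, and let $C=\{0,1\}^\omega$ be the
Cantor set. We write $|s|$ for the length of $s\in S$, and $s0$, $s1$ for its two successors.
The initial segment of length $k$ of a sequence $c$ is denoted by $c|k$, and
$[s]=\{c\in C : c \mbox{ extends } s\}$.

A {\bf tree of groups} $\h$ consists of free groups $H_s$ with chosen bases $J_s$ and of
homomorphisms
$$\varphi_s : H_s\lo H_{s0}\oplus H_{s1},\ \ \ s\in S.$$
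Its {\bf total group} is
$$G(\h)=\dirlim_k \bigoplus_{|s|=k}H_s,$$
where the bonding maps are the sums of the $\varphi_s$. Its {\bf stalk} at $c\in C$ is
$$\h_c=\dirlim_k H_{c|k},$$
where the bonding map is $\varphi_{c|k}$ followed by the projection to $H_{c|(k+1)}$.

\begin{theorem}\label{realization}
For every tree of groups $\h$ there is a complete metric absolute retract $T\supset C$
with $\dim T\leq 2$ such that

(i) $T\setminus C$ is a simplicial complex with at most $\aleph_0+\sum_s |J_s|$ simplices;

(ii) $H_2(T,T\setminus C)\cong G(\h)$;

(iii) $H_2(T,T\setminus\{c\})\cong \h_c$ for every $c\in C$;

(iv) $H_2(T,T\setminus\{x\})$ is free for every $x\in T\setminus C$.
\end{theorem}
{\bf Proof.} We first build the complex $T\setminus C$.
For $s\in S$ let $B_s$ be a wedge of triangulated circles indexed by $J_s$,
with the base vertex $v_s$. The wedges $B_s$ are taken pairwise disjoint.
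Join $v_s$ by an edge to each of $v_{s0}$ and $v_{s1}$, and put
$$L_s=B_{s0}\cup [v_{s0},v_s]\cup[v_s,v_{s1}]\cup B_{s1}.$$
Then $H_1(B_s)=H_s$ and $H_1(L_s)=H_{s0}\oplus H_{s1}$.
For every $j\in J_s$ choose an edge loop $w_j$ in $L_s$, based at $v_s$, which
represents $\varphi_s(j)$. Attach to $B_s\cup L_s$ a $2$-cell along the $j$-th circle of
$B_s$ followed by $w_j^{-1}$, and triangulate this cell using new interior vertices.
Call the resulting simplicial complex $K_s$ a {\em block}.

Each circle of $B_s$ is traversed once by its own cell and by no other cell of $K_s$.
Therefore $L_s$ is a strong deformation retract of $K_s$, and the inclusion
$B_s\subset K_s$ induces $\varphi_s$ on $H_1$.
Let $P=\bigcup_s K_s$. We have $K_s\cap K_{si}=B_{si}$ for $i=0,1$, and there are no other
intersections of distinct blocks.
\\
\\
Next we attach the Cantor set. Let $V$ be the set of vertices of $P$.
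For $u\in V$ let $s(u)$ be the unique $s$ with $u\in K_s\setminus(B_{s0}\cup B_{s1})$.
We work in the Banach space $\ell^1(S)\oplus\ell^1(V)$ with the sum norm and the
standard unit vectors $e_t$, $t\in S$, and $e_u$, $u\in V$. For $s\in S$ and $c\in C$ put
$$b_s=\sum_{k\leq |s|}2^{-k}e_{s|k},\ \ \ \ \ b_c=\sum_{k\geq 0}2^{-k}e_{c|k}.$$
Send $c\in C$ to $(b_c,0)$, send $u\in V$ to $(b_{s(u)},\,2^{-|s(u)|}e_u)$, and extend
affinely over the simplices of $P$. Let $T$ be the image of $P\cup C$.

On a finite union of blocks this map is bi-Lipschitz with respect to the $\ell^1$-metric
on barycentric coordinates. The second component of a point of $K_s$ has norm between
$2^{-|s|-1}$ and $2^{-|s|}$. It follows that $P$ and $C$ are embedded, $P$ is open in $T$,
and the blocks form a locally finite family in $P$. Each block is complete, being
a finite dimensional complex with the $\ell^1$-metric.

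For $s\in S$ let $T_s$ be the union of $[s]$ and of all blocks $K_t$ such that $t$
extends $s$, including $t=s$. Every point of $T_s$ is within $2\cdot 2^{-|s|}$ of $(b_s,0)$, so
$$\diam T_s\leq 4\cdot 2^{-|s|}.$$
A sequence in $T$ either has a subsequence in a single block or has, for some $c\in C$,
infinitely many terms in each $T_{c|k}$. In the latter case a subsequence converges to $c$.
Hence $T$ is complete. For the same reason every $T_s$ is closed in $T$.
The space $T$ is the union of finitely many blocks and of the disjoint closed
sets $T_s$ with $|s|=k$. Therefore the sets $T_{c|k}$, $k\geq 0$, form a
base of neighborhoods of $c$. By the countable sum theorem $\dim T\leq 2$.
\\
\\
Let us show that $T$ is contractible. The union $\Delta$ of $C$ and of all the edges
$[v_s,v_{si}]$ is the binary tree compactified by its ends. It is a dendrite and hence is
contractible. Put
$$T^k=\Delta\cup\bigcup_{|s|=k}T_s.$$
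These sets are closed, $T^0=T$ and $\bigcap_k T^k=\Delta$.
The set $T^k$ is the union of $T^{k+1}$ and of the disjoint blocks $K_s$, $|s|=k$,
and $K_s\cap T^{k+1}=L_s$ for each of them. Thus the deformations of $K_s$ onto $L_s$ define a
strong deformation retraction of $T^k$ onto $T^{k+1}$ whose tracks have diameter
at most $4\cdot 2^{-k}$. Perform the $k$-th deformation during the time interval
$[1-2^{-k},1-2^{-k-1}]$. As the time tends to $1$ the resulting maps converge uniformly,
and we obtain a deformation of $T$ into $\Delta$. So $T$ is contractible.

The same argument shows that every $T_s$ is contractible. Hence $T$ is locally contractible
at the points of $C$. It is locally contractible at the points of $P$ as well, since $P$ is an open
subset of $T$ and a simplicial complex. By Theorem \ref{dugundji}, $T$ is an absolute retract,
and so is every $T_s$. Property (i) is clear from the construction.
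\\
\\
It remains to compute the homology. Since $T$ is contractible,
$H_2(T,W)\cong H_1(W)$ for every non-empty $W\subset T$.
For $k\geq 1$ let $P_k=\bigcup_{|s|<k}K_s$. Deforming $K_s$ onto $L_s$ level by level, we
deform $P_k$ onto the union of a finite tree and of the wedges $B_s$, $|s|=k$. Thus
$$H_1(P_k)=\bigoplus_{|s|=k}H_s,$$
and the inclusion $P_k\subset P_{k+1}$ induces the sum of the $\varphi_s$.
Every compact subset of $P$ lies in some $P_k$. Hence $H_1(P)\cong G(\h)$, which proves (ii).

Now fix $c\in C$ and put
$$N_k=P_k\cup\bigcup\{T_t : |t|=k,\ t\neq c|k\}.$$
The sets $N_k$ increase and miss $c$. A compact subset of $T\setminus\{c\}$ misses
$T_{c|k}$ for large $k$ and hence lies in some $N_k$. Each $T_t$ in this formula is an
absolute retract which meets $P_k$ in the connected subcomplex $B_t$.
By the Mayer--Vietoris sequence, $H_1(N_k)$ is the quotient of $H_1(P_k)$ by the
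summands $H_t$ with $t\neq c|k$. So $H_1(N_k)=H_{c|k}$, and the inclusions
$N_k\subset N_{k+1}$ induce the bonding maps which define $\h_c$. This proves (iii).

Finally, let $x\in P$ lie in the interior of a simplex $\sigma$ of dimension $d$.
Then $H_2(T,T\setminus\{x\})$ is the reduced homology group of the link of $\sigma$
in degree $1-d$. The link has dimension at most $1-d$, so this group is free.
This proves (iv). $\black$
\end{section}

\begin{section}{Proof of Theorem \ref{example}}\label{proof-example}
By Theorem \ref{realization} it is enough to find a suitable tree of groups.

\begin{proposition}\label{algebra}
There is a tree of groups $\h$ with $|J_s|\leq\aleph_1$ for all $s$ such that every stalk
$\h_c$ is countable and free, while $G(\h)$ is not free.
\end{proposition}
{\bf Proof.} Let $\Lambda$ be the set of non-zero countable limit ordinals.
For every $\delta\in\Lambda$ fix a strictly increasing sequence $\eta_\delta$ of ordinals
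with supremum $\delta$. Below $\tau$ ranges over the finite sequences of countable ordinals.

A Cantor set is homeomorphic to its square, so it contains $\aleph_1$ disjoint Cantor sets.
Hence we can choose Cantor sets $C_\tau\subset C$ as follows: $C_\emptyset=C$, and
for every $\tau$ the sets $C_{\tau\nu}$, $\nu<\omega_1$, are pairwise disjoint subsets
of $C_\tau$. A point of $C$ lies in at most one set $C_\tau$ for each length of $\tau$.
For every $\delta\in\Lambda$ pick a point
$$c_\delta\in\bigcap_{k\geq 0}C_{\eta_\delta|k}.$$
The sequences $\eta_\delta$ are distinct, and therefore so are the points $c_\delta$.

Let the basis $J_s$ consist of the symbols
\\

$x_{\tau,s}$, one for every $\tau$ such that $C_\tau\cap[s]\neq\emptyset$;

$z_{\delta,k}$, where $k=|s|$, one for every $\delta\in\Lambda$ such that $c_\delta\in[s]$.
\\
\\
We agree that $x_{\tau,s}=0$ if $C_\tau\cap[s]=\emptyset$. Define $\varphi_s$ by
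$$\varphi_s(x_{\tau,s})=x_{\tau,s0}+x_{\tau,s1},\ \ \ \ \
\varphi_s(z_{\delta,k})=2z_{\delta,k+1}+x_{\eta_\delta|(k+1),\,c_\delta|(k+1)}.$$
The right side of the second formula lies in $H_{c_\delta|(k+1)}$, which is one of
$H_{s0}$, $H_{s1}$.
\\
\\
Let us compute the stalk at $c\in C$. It is generated by the elements of the bases $J_{c|k}$,
$k\geq 0$. There is one defining relation for each generator, which equates it to its image
under the bonding map. We simplify this presentation.

If $c\notin C_\tau$ then, since $C_\tau$ is closed, only finitely many generators
$x_{\tau,c|k}$ occur. Their relations say exactly that they are all zero.
If $c\in C_\tau$, the relations identify all the generators $x_{\tau,c|k}$ with
a single generator $x_\tau$.

If $c_\delta\neq c$, let $m$ be the largest integer with $c_\delta|m=c|m$.
Only $z_{\delta,0},\dots,z_{\delta,m}$ occur. The relation of $z_{\delta,m}$ says that it is
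zero. The relations of $z_{\delta,m-1},\dots,z_{\delta,0}$ then express these generators,
one after another, through the $x$'s. They occur in no other relations, so we can discard
them together with their relations.

Thus, if $c$ is none of the points $c_\delta$, the stalk $\h_c$ is freely generated by
the countable set $\{x_\tau : c\in C_\tau\}$. If $c=c_\delta$, the sets $C_\tau$
containing $c$ are exactly the sets $C_{\eta_\delta|k}$. In this case $\h_c$ is generated by
$x_{\eta_\delta|k}$ and $z_{\delta,k}$, $k\geq 0$, subject to the relations
$$x_{\eta_\delta|(k+1)}=z_{\delta,k}-2z_{\delta,k+1},\ \ \ k\geq 0.$$
Hence it is freely generated by $x_\emptyset,z_{\delta,0},z_{\delta,1},\dots$.
So all stalks are countable and free.
\\
\\
The group $G=G(\h)$ is generated by all the symbols $x_{\tau,s}$ and $z_{\delta,k}$ subject to
the relations $j=\varphi_s(j)$, $j\in J_s$. For $\alpha<\omega_1$ let $G_\alpha\subset G$ be
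generated by the $x_{\tau,s}$ such that all terms of $\tau$ are less than $\alpha$ and
by the $z_{\delta,k}$ with $\delta<\alpha$. These subgroups are countable, they increase with
$\alpha$, their union is $G$, and $G_\delta=\bigcup_{\alpha<\delta}G_\alpha$ for $\delta\in\Lambda$.

Suppose that $G$ has a basis $E$. Choose countable ordinals $\alpha_0<\alpha_1<\dots$ so that
$G_{\alpha_i}$ lies in the subgroup generated by $E\cap G_{\alpha_{i+1}}$, and
let $\delta=\sup_i\alpha_i$. Then $\delta\in\Lambda$ and $G_\delta$ is generated by a subset
of $E$. Hence $G/G_\delta$ is free.

All terms of $\eta_\delta$ are less than $\delta$. Therefore
$z_{\delta,k}\equiv 2z_{\delta,k+1}$ modulo $G_\delta$ for every $k$, and the class of
$z_{\delta,0}$ in $G/G_\delta$ is divisible by every power of $2$.
In a free group this forces the class to be zero. On the other hand, send $z_{\delta,k}$ to
$2^{-k}$ for every $k$, and send all the other generators of $G$ to $0$.
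This respects the relations and so defines a homomorphism $G\lo\z[1/2]$ which vanishes on
$G_\delta$ and does not vanish on $z_{\delta,0}$. This contradiction shows that $G$ is
not free. $\black$
\\
\\
{\bf Proof of Theorem \ref{example}.}
Apply Theorem \ref{realization} to the tree of groups from Proposition \ref{algebra}.
We get a complete absolute retract $T$ and a Cantor set $C\subset T$ which satisfy
(i) and (ii) for $n=2$. The complex $T\setminus C$ has $\aleph_1$ simplices and
contains $2$-simplices. Hence $T$ has weight $\aleph_1$ and $\dim T=2$.

For $n>2$ put $T'=T\times\re^{n-2}$ and $C'=C\times\{0\}$. Then $T'$ is a complete
$n$-dimensional absolute retract of weight $\aleph_1$. By the K\"unneth formula
$$H_n(T',T'\setminus(F\times\{y\}))\cong H_2(T,T\setminus F)$$
for every closed $F\subset T$ and every $y\in\re^{n-2}$.
Taking for $F$ the points of $T$ and the set $C$, we see that $T'$ and $C'$ have
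the required properties. $\black$
\end{section}

\begin{section}{Proof of Theorem \ref{positive}}\label{proof-positive}
Put $A=T\setminus U$, $G=H_n(T,U)$, and denote by $L_x$ the local group at $x\in A$.
In both cases we construct an increasing chain of subgroups $G_\alpha\subset G$,
$\alpha\leq\kappa$, such that
\\

(a) $G_0=0$ and $G_\kappa=G$;

(b) $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for every non-zero limit ordinal
$\lambda\leq\kappa$;

(c) $G_{\alpha+1}/G_\alpha$ is free for every $\alpha<\kappa$.
\\
\\
Then each $G_\alpha$ has a free complement in $G_{\alpha+1}$, and $G$ is the direct sum of
these complements. Hence $G$ is free.
\\
\\
{\bf Proof of Theorem \ref{positive}(i).}
Enumerate $G$ as $\{g^\alpha : \alpha<\kappa\}$. We regard the free group $L_x$ as a subgroup of
$L_x\otimes\q$. Let $V_{\alpha,x}\subset L_x\otimes\q$ be the linear span of the
elements $g^\beta_x$, $\beta<\alpha$, and put
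$$G_\alpha=\{g\in G : g_x\in V_{\alpha,x}\ \mbox{ for every } x\in A\}.$$
Since $g^\alpha\in G_{\alpha+1}$, we have $G_\kappa=G$. By Proposition \ref{support}(iii), $G_0=0$.

We will repeatedly use the following observation. Assume that a rational linear combination of
finitely many elements of $G$ vanishes in $L_x\otimes\q$. After clearing the denominators it becomes
an element of $G$ which vanishes in $L_x$. By Proposition \ref{support}(i), the same
combination vanishes in $L_y\otimes\q$ for all $y\in A$ close to $x$.

Let $\lambda$ be a non-zero limit ordinal and $g\in G_\lambda$. For every $x\in A$ the element
$g_x$ is a combination of finitely many $g^\beta_x$ with $\beta<\lambda$.
By the observation, there is $\alpha<\lambda$ such that $g_y\in V_{\alpha,y}$ for
all $y$ close to $x$. Finitely many of these neighborhoods cover the compact set
$\supp g$. Hence $g\in G_\alpha$ for some $\alpha<\lambda$, and (b) holds.

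Now fix $\alpha<\kappa$ and let
$$F=\{x\in A : g^\alpha_x\notin V_{\alpha,x}\}.$$
By the observation $F$ is closed in $A$. It is contained in $\supp g^\alpha$ and hence is
a compactum. For $g\in G_{\alpha+1}$ and $x\in F$ there is a unique rational number $q_g(x)$ with
$$g_x-q_g(x)\,g^\alpha_x\in V_{\alpha,x}.$$
Again by the observation, the function $q_g : F\lo\q$ is locally constant.
For $x\in A\setminus F$ we have $V_{\alpha+1,x}=V_{\alpha,x}$. Therefore the kernel of the
homomorphism $g\mapsto q_g$ is $G_\alpha$, and $G_{\alpha+1}/G_\alpha$ is isomorphic to
a group $Q$ of locally constant rational functions on $F$.

A compactum has only countably many clopen subsets, so $Q$ is countable.
For a fixed $x\in F$ the number $q_g(x)$ depends additively on $g_x$ alone.
Thus the values of the functions from $Q$ at $x$ form a homomorphic image of a subgroup
of the finitely generated group $L_x$. They form a finitely generated subgroup of $\q$,
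which is infinite cyclic since it contains $q_{g^\alpha}(x)=1$.
Hence $Q$ is a countable subgroup of a product of infinite cyclic
groups. By Theorem \ref{specker} it is free, and (c) holds. $\black$
\\
\\
{\bf Proof of Theorem \ref{positive}(ii).}
Since $A$ is scattered, it can be enumerated as $\{x_\alpha : \alpha<\kappa\}$ so that
$x_\alpha$ is isolated in $A_\alpha=\{x_\beta : \beta\geq\alpha\}$.
By induction, every $A_\alpha$ is closed in $A$. Put
$$G_\alpha=\{g\in G : \supp g\cap A_\alpha=\emptyset\}.$$
Property (a) follows from Proposition \ref{support}(iii). For a non-zero limit ordinal $\lambda$ we have
$A_\lambda=\bigcap_{\alpha<\lambda}A_\alpha$, so (b) follows from the compactness of supports.
The homomorphism $g\mapsto g_{x_\alpha}$ embeds $G_{\alpha+1}/G_\alpha$ in the free group
$L_{x_\alpha}$, which gives (c). $\black$
\\
\\
We conclude with the case $n=1$. Let $T$ be a $1$-dimensional ANR, and let $O\subset T$ be an open
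set which is contractible in $T$. For an open $V\subset O$ the homomorphism
$H_1(V)\lo H_1(T)$ is zero, and by $(*)$ it is injective. So $H_1(V)=0$, and for every open
$W\subset V$ the group $H_1(V,W)$ embeds in the free group $H_0(W)$.
By \cite[Remark 4.3]{Ly}, if an $n$-dimensional ANR is covered by open sets in which all open
pairs have free $n$-th homology, then all its open pairs have free $n$-th homology.
Hence $H_1(T,U)$ is free for every open $U\subset T$. Thus a space as in Problem \ref{problem}
exists for every $n\geq 2$ and does not exist for $n=1$.
\end{section}

\end{document}
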